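\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{An Elementary Proof of the Resonance Expansion\\ Behind Super-resolution for High Contrast Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Chow and Zou explained super-resolution in the imaging of high contrast targets by expanding the shape derivative of the scattering coefficients of a disk over the resonant values of the contrast. We give a short proof of this expansion. It rests on a differential identity for one entire function and on Hadamard's factorization theorem, and it needs neither a Jordan basis nor asymptotics of eigenvalues or eigenfunctions. The residues are found exactly, and the expansion holds for every order and every positive contrast. The exact residues show that the limiting constant printed in the original preprint is incorrect, so the theorem is proved here with the correct constant.
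\end{abstract}

\bigskip

\noindent {\bf Mathematics Subject Classification}: 35R30, 35B30, 33C10

\noindent {\bf Keywords}: inverse scattering, super-resolution, scattering coefficients, Hadamard factorization

\section{Introduction}

This note gives an elementary proof of the main theorem of Ammari, Chow and Zou \cite{ACZ} on the resolution of far-field imaging at high contrast. Details much smaller than the wavelength normally leave only a faint trace in the far field, yet the experiments in \cite{Arhab} resolved such details for targets of large permittivity. The explanation proposed in \cite{ACZ} is that the scattering coefficients, introduced in \cite{AKLL}, become very sensitive to the shape of the target when the contrast approaches a resonant value.

Related phenomena have been studied through the spectrum of the volume potential. Ammari and Zhang \cite{AZ} expand the Green function of a high contrast medium in generalized eigenfunctions, and Ammari, Li and Zou \cite{ALZ} treat Maxwell's equations by a pole-pencil decomposition. The eigenvalues for a ball are considered in \cite{WGL}, and expansions with the permittivity as the eigenvalue are used in optics \cite{CBS}. For a disk, Capdeboscq \cite{Cap} estimates the scattered field and its quasi-resonances directly from the separated solution.

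We normalize the wave number to one and consider
\begin{equation}\label{helm}
(\Delta+1+\eps\chi_D)u=0\quad\text{in }\mathbb R^2,\qquad u-u^i\ \text{outgoing}.
\end{equation}
Here $D$ is a bounded $\mathcal C^2$ domain, $u^i$ is the incident field, and $\eps>0$ is the contrast, denoted $\eps^*$ in \cite{ACZ}. If $D$ is the disk of radius $R$, the scattering coefficient $W_{nm}$ responds to the Fourier mode $n-m$ of a boundary perturbation with a factor
\[
C(\eps,n,m)=\eps^{-1}s_n(\eps)\,s_m(\eps).
\]
The main theorem of \cite{ACZ}, Theorem 4.5 there, concerns $p\neq0$ and large $\eps$. It splits $s_p$ into a bounded part and a tail $\sum_l\beta_{p,l}/(\eps^{-1}+\lambda_{p,l})$, where the $\lambda_{p,l}$ are the eigenvalues of a radial integral operator, and it gives a limit for $\beta_{p,l}/\lambda_{p,l}$. The argument there passes through a basis of Jordan chains, asymptotics of the eigenvalues and eigenfunctions, and an almost-orthogonality estimate.

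We prove, for all $p\in\mathbb Z$ and all $\eps>0$, that
\begin{equation}\label{intro}
s_p(\eps)=\sum_{l=1}^\infty\frac{\beta_{p,l}}{\eps^{-1}+\lambda_{p,l}},
\qquad
\lim_{l\to\infty}\frac{\beta_{p,l}}{\lambda_{p,l}}=\frac{4i}{\pi R^2H^{(1)}_p(R)},
\end{equation}
with an exact formula for each $\beta_{p,l}$. The limit printed in \cite{ACZ} is $-\frac i2\sqrt R\,J_p(R)^2H^{(1)}_p(R)$. We show in section \ref{sec:ident} that this value is wrong for every $p$ and $R$, so the theorem cannot be proved with it. Every other assertion of the theorem is obtained as stated. All references to \cite{ACZ} are to the arXiv version of October 2014; we make no claim about the constants in the journal version.

The idea is that $s_p$ is a quotient of two entire functions, and Bessel's equation expresses this quotient through the \emph{logarithmic derivative} of its denominator. Hadamard's product then gives the series directly. The combination of such a product with a differential equation is an old way of computing sums over zeros of Bessel functions; see Gupta and Muldoon \cite{GM}. Grebenkov \cite{Gre} surveys summation formulas of the kind we need for a real Robin parameter, including the use of divided differences. We apply these classical devices to the complex Robin parameter that comes from the radiation condition. No result of \cite{ACZ} is used in our proofs.

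The plan is the following. Section \ref{sec:coef} defines the scattering coefficients and solves the problem for a disk, and section \ref{sec:shape} computes the shape derivative. Section \ref{sec:main} proves the main theorem, Theorem \ref{main}, and draws its consequences for super-resolution. The proof of that theorem consists only of Lemma \ref{closed}, Lemma \ref{fractions} and the substitution in section \ref{sec:C}.

\section{Scattering coefficients and a closed-form expression}\label{sec:coef}

We write $H_p$ for $H_p^{(1)}$, and inner products are conjugate-linear in the first argument. Let $\Phi(x)=-\frac i4H_0(|x|)$ and
\[
K_D[\varphi](x)=\int_D\Phi(x-y)\varphi(y)\,dy .
\]
Since $\Phi$ is locally square integrable, $K_D$ is compact on $L^2(D)$ and maps $L^2(D)$ into functions continuous on $\mathbb R^2$. Problem \eqref{helm} is equivalent to $u+\eps K_D[u]=u^i$. This equation is uniquely solvable for $\eps>0$, by the standard argument from Rellich's lemma and unique continuation; see \cite[Chapter 8]{CK}.

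Let $v_m=J_m(r)e^{im\theta}$, and let $u_m$ be the total field for $u^i=v_m$. The scattering coefficients are
\begin{equation}\label{defW}
W_{nm}(D,\eps)=\eps\int_D\overline{v_n}\,u_m\,dx
=\big\langle v_n,(\eps^{-1}+K_D)^{-1}[v_m]\big\rangle_{L^2(D)} .
\end{equation}
Graf's formula \cite{Watson},
\[
H_0(|x-y|)=\sum_{n\in\mathbb Z}H_n(|x|)J_n(|y|)e^{in(\theta_x-\theta_y)},\qquad |x|>|y|,
\]
gives $u_m-v_m=\frac i4\sum_nW_{nm}H_n(r)e^{in\theta}$ for large $r$. Thus the $W_{nm}$ are equivalent to the far-field data.

\subsection{Reduction for a disk}

Let $D=B(0,R)$. By Graf's formula, $K_D[\varphi(r)e^{ip\theta}]=K_p[\varphi](r)e^{ip\theta}$, where $K_p$ is the compact operator on $L^2((0,R),r\,dr)$ given by
\begin{equation}\label{Kp}
K_p[\varphi](r)=-\frac{i\pi}{2}\left(H_p(r)\int_0^rJ_p(t)\varphi(t)\,t\,dt+J_p(r)\int_r^RH_p(t)\varphi(t)\,t\,dt\right).
\end{equation}
This is the operator $\widetilde K_p^{(1)}$ of \cite{ACZ}, with the factor $2\pi$ from the angular integration restored. We set
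\begin{equation}\label{defC}
U_p(\eps)=\big[(I+\eps K_p)^{-1}[J_p]\big](R),\qquad s_p=\eps U_p,\qquad
C(\eps,n,m)=\eps^{-1}s_n(\eps)s_m(\eps).
\end{equation}
Replacing $p$ by $-p$ leaves $K_p$ unchanged and multiplies $J_p$, $H_p$ and $U_p$ by $(-1)^p$. We may therefore fix $p\ge0$ in the computations.

We use two classical facts. The first is the Wronskian $r(J_pH_p'-J_p'H_p)=2i/\pi$. The second is that $|H_p(r)|$ decreases on $(0,\infty)$, by Nicholson's integral \cite[\S13.73]{Watson}. They show that $\tau:=RH_p'(R)/H_p(R)$ is well defined and satisfies
\begin{equation}\label{tau}
\im\tau=\frac{2}{\pi|H_p(R)|^2}>0,\qquad \re\tau\le0 .
\end{equation}

Define two entire functions of $w=z^2$ by
\begin{equation}\label{fg}
\begin{aligned}
g(w)&=z^{-p}J_p(z)=\sum_{j\ge0}c_jw^j,\qquad c_j=\frac{(-1)^j}{2^{2j+p}\,j!\,(j+p)!},\\
f(w)&=z^{-p}\big(zJ_p'(z)-\tau J_p(z)\big)=\sum_{j\ge0}(2j+p-\tau)c_jw^j .
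\end{aligned}
\end{equation}
We now allow complex $\eps$, always related to $w$ by $w=R^2(1+\eps)$. Let $L=\partial_r^2+r^{-1}\partial_r+1-p^2r^{-2}$. The bounded solutions of $Le=-\eps e$ on $(0,R]$ are the multiples of
\[
e_w(r)=(r/R)^p\,g(wr^2/R^2)=z^{-p}J_p(zr/R),
\]
and
\begin{equation}\label{bv}
e_w(R)=g(w),\qquad Re_w'(R)-\tau e_w(R)=f(w).
\end{equation}

\begin{Lemma}\label{closed}
The operator $I+\eps K_p$ is invertible if and only if $f(w)\neq0$, and then
\begin{equation}\label{U}
U_p(\eps)=\frac{2}{i\pi H_p(R)}\,\frac{g(w)}{f(w)} .
\end{equation}
If $f(w)=0$, the kernel of $I+\eps K_p$ is spanned by $e_w$.
\end{Lemma}

\begin{proof}
For $y=J_p$ or $y=H_p$ we have $Ly=0$, so that $\eps\,r\,y\,e_w=\big(r(e_wy'-e_w'y)\big)'$. This evaluates both integrals in \eqref{Kp}:
\[
\eps K_p[e_w]=-\frac{i\pi}{2}\Big(r(J_p'H_p-J_pH_p')\,e_w+R\,(e_wH_p'-e_w'H_p)(R)\,J_p\Big).
\]
By the Wronskian and \eqref{bv}, this says that
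\begin{equation}\label{key}
(I+\eps K_p)[e_w]=\frac{i\pi}{2}H_p(R)\,f(w)\,J_p .
\end{equation}
Suppose that $\varphi+\eps K_p[\varphi]=0$. Then $\varphi$ is bounded and continuous, because $K_p[\varphi]$ is. Differentiating \eqref{Kp} gives $LK_p[\varphi]=\varphi$, hence $L\varphi=-\eps\varphi$, and $\varphi$ is a multiple of $e_w$. All the assertions now follow from \eqref{key} and the Fredholm alternative.
\end{proof}

\section{Shape sensitivity at a fixed contrast}\label{sec:shape}

In this section we recover Theorem 3.3 of \cite{ACZ}, which gives $C(\eps,n,m)$ its meaning, from the usual reciprocity identity for two potentials.

Fix $\eps>0$ and a real $h\in\mathcal C^1(\partial D)$. For small $\delta>0$ let $D^\delta$ be the domain bounded by $\{x+\delta h(x)\nu(x):x\in\partial D\}$, where $\nu$ is the outward normal. Let $u_m^\delta$ be the total field for $D^\delta$ with incident field $v_m$, and let $\tilde u_n$ be the total field for $D$ with incident field $\overline{v_n}$. The integral equations for these two fields give
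\[
\int_{D^\delta}u_m^\delta\,\overline{v_n}=\int_{D^\delta}u_m^\delta\big(\tilde u_n+\eps K_D[\tilde u_n]\big),
\qquad
\int_{D}\tilde u_n\,v_m=\int_{D}\tilde u_n\big(u_m^\delta+\eps K_{D^\delta}[u_m^\delta]\big).
\]
The two double integrals agree because $\Phi$ is even. Subtracting, we get
\begin{equation}\label{recip}
W_{nm}(D^\delta,\eps)-\eps\int_D\tilde u_nv_m=\eps\int_{\mathbb R^2}(\chi_{D^\delta}-\chi_D)\,u_m^\delta\,\tilde u_n .
\end{equation}
The case $\delta=0$ shows that $\eps\int_D\tilde u_nv_m=W_{nm}(D,\eps)$.

The symmetric difference $T$ of $D$ and $D^\delta$ lies within a distance $O(\delta)$ of the $\mathcal C^2$ curve $\partial D$. Hence $|T|=O(\delta)$, and $|T\cap B(x,\rho)|\le c\,\delta\rho$ uniformly in $x$ and $\rho$. It follows that
\[
\int_T\log^+\frac1{|x-y|}\,dy=\int_0^1|T\cap B(x,\rho)|\,\frac{d\rho}{\rho}\le c\,\delta .
\]
Let $B$ be a closed disk containing $\overline D$ in its interior. Since $\Phi$ has a logarithmic singularity, $K_{D^\delta}-K_D$ has norm $O(\delta)$ on $\mathcal C(B)$. The operator $I+\eps K_D$ is invertible on $\mathcal C(B)$, so a Neumann series gives $u_m^\delta=u_m+O(\delta)$ uniformly on $B$. We may thus replace $u_m^\delta$ by $u_m$ on the right of \eqref{recip}, with an error $O(\delta^2)$.

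Volume potentials of bounded densities are of class $\mathcal C^1$, and therefore so is $u_m\tilde u_n$. In the coordinates $x+t\nu(x)$ the area element is $(1+O(t))\,dt\,ds$. The right side of \eqref{recip} is consequently
\[
\delta\eps\int_{\partial D}h\,u_m\tilde u_n\,ds+O(\delta^2).
\]
Finally, $K_D^*[\varphi]=\overline{K_D[\overline\varphi]}$ gives $(\eps^{-1}+K_D^*)^{-1}[v_n]=\eps\overline{\tilde u_n}$. For the disk, $u_m=U_me^{im\theta}$ and $\tilde u_n=U_ne^{-in\theta}$ on $\partial D$. We have proved the following.

\begin{Theorem}\label{shape}
For $\eps>0$ and $n,m\in\mathbb Z$,
\[
W_{nm}(D^\delta,\eps)-W_{nm}(D,\eps)=\delta\,\langle\nabla W_{nm},h\rangle_{L^2(\partial D)}+O(\delta^2),
\]
where $\nabla W_{nm}=\eps^{-1}\,\overline{(\eps^{-1}+K_D)^{-1}[v_m]}\;(\eps^{-1}+K_D^*)^{-1}[v_n]$. If $D=B(0,R)$, then
\[
\langle\nabla W_{nm},h\rangle_{L^2(\partial D)}=C(\eps,n,m)\int_{\partial D}h\,e^{-i(n-m)\theta}\,ds .
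\]
\end{Theorem}

\section{Eigenvalues over a disk and the mechanism of super-resolution}\label{sec:main}

From now on $D=B(0,R)$. In view of \eqref{U}, our task is to expand $g/f$ in partial fractions.

\subsection{Factorization of the denominator}

We use Hadamard's theorem in the following form \cite[Chapter VIII]{Tit}. If $f$ is entire of order less than one and $f(0)\ne0$, then its zeros $w_l$, repeated according to multiplicity, satisfy $\sum_l|w_l|^{-1}<\infty$, and $f(w)=f(0)\prod_l(1-w/w_l)$.

\begin{Lemma}\label{fractions}
Let $w_*=p^2-\tau^2$. The function $f$ in \eqref{fg} has infinitely many zeros $w_l$. They are simple, they differ from $w_*$, and they satisfy $\im w_l<0$ and $\sum_l|w_l|^{-1}<\infty$. Away from these zeros,
\begin{equation}\label{pf}
\frac{g(w)}{f(w)}=\sum_{l=1}^\infty\frac{2w_l}{(w_*-w_l)(w-w_l)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f(w)=0$. Then $Re_w'(R)=\tau e_w(R)$ by \eqref{bv}. Hence $g(w)=e_w(R)\ne0$, since otherwise $e_w$ would have zero Cauchy data at $R$. Multiply $Le_w=-\eps e_w$ by $r\overline{e_w}$, integrate by parts and take imaginary parts:
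\[
|e_w(R)|^2\,\im\tau=-\im\eps\int_0^R|e_w|^2\,r\,dr .
\]
Thus $\im w=R^2\im\eps<0$. On the other hand $\im w_*=-2\re\tau\,\im\tau\ge0$ by \eqref{tau}, so $f(w_*)\neq0$.

Next we have the identity
\begin{equation}\label{ode}
(w_*-w)\,g(w)=2wf'(w)+(p+\tau)f(w).
\end{equation}
Indeed, with $c_{-1}=0$, the coefficient of $w^j$ on the right is
\[
\big((2j+p)^2-\tau^2\big)c_j=w_*c_j+4j(j+p)c_j=w_*c_j-c_{j-1}.
\]
At a zero of $f$ the left side of \eqref{ode} does not vanish, so the zero is simple.

The Taylor coefficients of $f$ are all nonzero, because $\tau\notin\mathbb R$, and they are $O(1/j!^2)$. Hence $f(0)\ne0$, $f$ is not a polynomial, and $f(w)=O(e^{2\sqrt{|w|}})$. By Hadamard's theorem there are infinitely many zeros, $\sum_l|w_l|^{-1}<\infty$, and $f'/f=\sum_l(w-w_l)^{-1}$. Dividing \eqref{ode} by $f$, we obtain
\[
(w_*-w)\frac{g(w)}{f(w)}=p+\tau+\sum_{l=1}^\infty\frac{2w}{w-w_l}.
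\]
The left side vanishes at $w=w_*$. Subtracting the equation at that point gives
\[
(w_*-w)\frac{g(w)}{f(w)}=\sum_{l=1}^\infty\left(\frac{2w}{w-w_l}-\frac{2w_*}{w_*-w_l}\right)
=(w_*-w)\sum_{l=1}^\infty\frac{2w_l}{(w_*-w_l)(w-w_l)} .
\]
This is \eqref{pf} for $w\ne w_*$, and the case $w=w_*$ follows by continuity.
\end{proof}

\subsection{Series representations of $C(\eps,n,m)$ and $W_{nm}$}

\subsubsection{The series for $C(\eps,n,m)$}\label{sec:C}

For $p\in\mathbb Z$, write $w_{p,l}$ and $w_{p,*}$ for the numbers of Lemma \ref{fractions} of order $|p|$, and set
\begin{equation}\label{beta}
\lambda_{p,l}=\frac{R^2}{R^2-w_{p,l}},\qquad
\beta_{p,l}=\frac{4i\,\lambda_{p,l}}{\pi R^2H_p(R)}\cdot\frac{w_{p,l}}{w_{p,l}-w_{p,*}} .
\end{equation}
We number the zeros so that $|\lambda_{p,l}|$ is nonincreasing in $l$. By Lemma \ref{closed}, the $\lambda_{p,l}$ are exactly the nonzero eigenvalues of $K_p$. By Lemma \ref{fractions}, $\im\lambda_{p,l}<0$ and $\sum_l|\lambda_{p,l}|<\infty$. The last factor in \eqref{beta} tends to $1$, because $|w_{p,l}|\to\infty$.

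Now substitute \eqref{pf} into \eqref{U}. Since $w-w_{p,l}=R^2(1+\eps\lambda_{p,l})/\lambda_{p,l}$, we get the absolutely convergent series
\begin{equation}\label{Useries}
U_p(\eps)=\sum_{l=1}^\infty\frac{\beta_{p,l}}{1+\eps\lambda_{p,l}}\qquad\text{for all real }\eps .
\end{equation}
Multiplication by $\eps>0$ gives \eqref{intro}. Each term of that series is at most $|\beta_{p,l}|/|\im\lambda_{p,l}|$ in modulus, whatever the value of $\eps>0$. This proves the main theorem.

\begin{Theorem}\label{main}
Let $D=B(0,R)$, and choose any integer $N(p)\ge0$ for each $p\in\mathbb Z$. Then for all $n,m\in\mathbb Z$ and all $\eps>0$,
\[
C(\eps,n,m)=\eps^{-1}\big(s_{1,n}(\eps)+s_{2,n}(\eps)\big)\big(s_{1,m}(\eps)+s_{2,m}(\eps)\big),
\]
where
\[
s_{1,p}(\eps)=\sum_{l=1}^{N(p)}\frac{\beta_{p,l}}{\eps^{-1}+\lambda_{p,l}},\qquad
s_{2,p}(\eps)=\sum_{l=N(p)+1}^{\infty}\frac{\beta_{p,l}}{\eps^{-1}+\lambda_{p,l}} .
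\]
Here the $\lambda_{p,l}$ are the nonzero eigenvalues of $K_p$, and the $\beta_{p,l}$ are given by \eqref{beta}. There is a constant $C_p$, independent of $\eps$, such that $|s_{1,p}(\eps)|<C_p$. The series $s_{2,p}$ converges absolutely, and
\begin{equation}\label{limit}
\frac{\beta_{p,l}}{\lambda_{p,l}}\longrightarrow\frac{4i}{\pi R^2H_p(R)}\qquad\text{as }l\to\infty .
\end{equation}
\end{Theorem}

\subsubsection{The series for $W_{nm}$}

The companion expansion, Theorem 4.3 of \cite{ACZ}, follows at once. Let $\varphi=(I+\eps K_m)^{-1}[J_m]$. By \eqref{defW} we have $W_{nm}=2\pi\eps\,\delta_{nm}\int_0^RJ_m\varphi\,r\,dr$. Evaluating $\varphi+\eps K_m[\varphi]=J_m$ at $r=R$ therefore gives
\[
\frac i4H_m(R)\,W_{mm}=U_m(\eps)-J_m(R)=U_m(\eps)-U_m(0).
\]
Inserting \eqref{Useries}, we arrive at the following formula.

\begin{Corollary}\label{corW}
For $D=B(0,R)$, all $n,m\in\mathbb Z$ and all $\eps>0$,
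\[
W_{nm}(D,\eps)=\delta_{nm}\sum_{l=1}^\infty\frac{\alpha_{m,l}}{\eps^{-1}+\lambda_{m,l}},\qquad
\alpha_{m,l}=\frac{4i\,\lambda_{m,l}\,\beta_{m,l}}{H_m(R)} .
\]
Every finite partial sum is bounded in $\eps>0$, and $\alpha_{m,l}/\lambda_{m,l}^2\to-16/(\pi R^2H_m(R)^2)$ as $l\to\infty$.
\end{Corollary}

Thus $\alpha_{m,l}$ is of order $\lambda_{m,l}^2$, rather than of the order $\lambda_{m,l}$ stated in \cite{ACZ}.

\subsection{Identification of the coefficients}\label{sec:ident}

In \cite{ACZ}, $\beta_{p,l}$ is defined as the value at $r=R$ of the component of $J_p$ along the $l$-th eigenfunction. We check that this is the number in \eqref{beta}. The computation also confirms that formula by a second route.

Take $p\ge0$, and write $\lambda=\lambda_{p,l}$, $w=w_{p,l}$ and $e=e_w$. The operator $K_p$ is symmetric for the bilinear form $(a,b)=\int_0^Rab\,r\,dr$. Lommel's integral \cite[\S5.11]{Watson},
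\[
\int_0^RJ_p(zr/R)^2\,r\,dr=\frac{R^2}{2}\Big(J_p'(z)^2+(1-p^2/z^2)J_p(z)^2\Big),
\]
together with $zJ_p'(z)=\tau J_p(z)$, gives
\[
(e,e)=\frac{R^2}{2}\,e(R)^2\,\frac{w-w_{p,*}}{w}\neq0 .
\]
The functional $(\,\cdot\,,e)$ vanishes on the range of $K_p-\lambda$, so $e$ is not in that range. Hence $\lambda$ is algebraically simple, and its spectral projection is $P=(\,\cdot\,,e)\,e/(e,e)$. Evaluating $K_p[e]=\lambda e$ at $r=R$ gives
\begin{equation}\label{atR}
\lambda\,e(R)=-\frac{i\pi}{2}H_p(R)\,(J_p,e).
\end{equation}
The last two displays show that $P[J_p](R)=\beta_{p,l}$, as claimed.

The quotient of the limit printed in \cite[Theorem 4.5]{ACZ} by the limit \eqref{limit} is
\[
-\frac{\pi}{8}R^{5/2}J_p(R)^2H_p(R)^2 .
\]
For this number to be positive, $J_p(R)$ would have to be nonzero and $H_p(R)$ purely imaginary. That is impossible, since $\re H_p(R)=J_p(R)$. So the printed limit never holds. Nor does the normalization in \eqref{Kp} account for the difference. With the prefactor $-i/4$ of \cite{ACZ}, each $\lambda_{p,l}$ is divided by $2\pi$ and each $\beta_{p,l}$ is unchanged, so Theorem \ref{main} holds with \eqref{limit} multiplied by $2\pi$.

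The discrepancy goes back to section 4.2 of \cite{ACZ}, where the factor $\lambda$ on the left of \eqref{atR} is omitted. The omission places $\sqrt{w_{p,l}}$ near the zeros of $J_p$. We show next that it lies asymptotically halfway between them.

\subsection{Resonant contrasts and super-resolution}

Theorem \ref{main} did not require the position of the poles. We now locate them in order to describe the peaks of $C(\eps,n,m)$.

Fix $p\ge0$ and $t\in\mathbb C$, and put $\omega=(2p+1)\pi/4$ and $b=t+(4p^2+3)/8$. For $\re z\ge0$ and $|z|\to\infty$, Hankel's expansions \cite[9.2.5, 9.2.11]{AS} give
\[
-\sqrt{\frac{\pi}{2z}}\,\big(zJ_p'(z)-tJ_p(z)\big)=\sin(z-\omega)+\frac bz\cos(z-\omega)+O\big(e^{|\im z|}|z|^{-2}\big).
\]
Outside the open unit disks centered at the points $\omega+k\pi$ we have $|\sin(z-\omega)|\ge c\,e^{|\im z|}$. Hence all large zeros lie in these disks. By Rouch\'e's theorem, the $k$-th disk contains exactly one zero $z_k(t)$ when $k$ is large. This zero satisfies $\tan(z_k-\omega)=-b/z_k+O(k^{-2})$, and therefore
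\begin{equation}\label{zk}
z_k(t)^2=(\omega+k\pi)^2-p^2-\tfrac34-2t+O(k^{-1}).
\end{equation}
Taking $t=\tau$, we find an integer $l_0$ such that $w_{p,l}=z_{l+l_0}(\tau)^2$ for large $l$. In particular $\lambda_{p,l}\sim-R^2/(\pi l)^2$, which is the decay rate stated in \cite[Theorem 4.2]{ACZ}. The large zeros of $J_p$, in contrast with $\sqrt{w_{p,l}}$, approach the points $\omega+(k+\frac12)\pi$.

For $\eps>0$ the number $z=R\sqrt{1+\eps}$ is real, and \eqref{U} and \eqref{tau} give
\[
|U_p(\eps)|^2=|H_p(R)|^2\,
\frac{(\im\tau)^2J_p(z)^2}{\big(zJ_p'(z)-(\re\tau)J_p(z)\big)^2+(\im\tau)^2J_p(z)^2}.
\]
So $|U_p|\le|H_p(R)|$, with equality at the zeros of $zJ_p'(z)-(\re\tau)J_p(z)$. The zero $z_k(\re\tau)$ is real, since it is the only one in a disk that is symmetric about the real axis. By \eqref{zk}, its square is $\re\big(z_k(\tau)^2\big)+O(k^{-1})$. Recalling that $C(\eps,n,m)=\eps U_nU_m$ and $-\lambda_{p,l}^{-1}=w_{p,l}/R^2-1$, we obtain the following description.

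\begin{Theorem}\label{peaks}
Let $D=B(0,R)$. For all $n,m\in\mathbb Z$ and $\eps>0$,
\[
|C(\eps,n,m)|\le\eps\,|H_n(R)H_m(R)| .
\]
For each $p\in\mathbb Z$ and all large $l$ there are contrasts $\eps_l=-\re\big(\lambda_{p,l}^{-1}\big)+O(l^{-1})$, tending to infinity, such that
\[
|C(\eps_l,p,\pm p)|=\eps_l\,|H_p(R)|^2 .
\]
Moreover, $C(\eps,p,m)=0$ whenever $J_p(R\sqrt{1+\eps})=0$.
\end{Theorem}

These peaks are closely related to the quasi-resonances of \cite{Cap}. By Theorem \ref{shape}, $W_{p,-p}$ detects the Fourier mode $2p$ of the perturbation. As $\eps\to0$, the ratio $|C(\eps,p,-p)|/\eps$ tends to $J_p(R)^2$, which decays faster than exponentially in $p$. At the contrasts $\eps_l$ the same ratio equals $|H_p(R)|^2$, which grows faster than exponentially in $p$. This is the gain in sensitivity to fine details on which the explanation in \cite{ACZ} rests.

\section{Concluding remarks}

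The resonance expansion of \cite{ACZ} follows from the closed form \eqref{U}, the identity \eqref{ode} and Hadamard's product. The argument gives every residue exactly, and it shows that the Jordan blocks allowed for in \cite{ACZ} do not occur.

Like the original theorem, these results concern the linearized problem at a disk. The remainder in Theorem \ref{shape} is not claimed to be uniform in the contrast. A stability estimate for the nonlinear inverse problem near a resonance would require further work.

\end{document}
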